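\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}

\title[Sharp rates for multiscale SPDEs]{Sharp rates in the full Sobolev scale for multiscale stochastic partial differential equations}
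\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We measure the averaging error of a fully coupled semilinear slow-fast SPDE in the domains of the powers $(-A)^\gamma$ of the slow operator. R\"ockner, Xie and Yang obtained the strong order $1/2$ for $\gamma<1/2$ and expected this range to be maximal. We show that the optimal order is $\min\{1/2,1-\gamma\}$ for all $\gamma\in[0,1]$, with no logarithmic loss in the energy space $\gamma=1/2$, and that the error still tends to zero at $\gamma=1$. The initial data are arbitrary, and for $\gamma<1$ the coefficients need only be Lipschitz in the slow variable and measurable in the fast one. We also find the exact power of the logarithm needed for estimates uniform in time. For the normal deviations we prove the optimal weak order $\min\{1/2,1-2\gamma\}$ for $\gamma<1/2$, and a central limit theorem in the energy space. One family of smooth examples shows that none of the exponents can be improved.
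\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $H_1$ and $H_2$ be separable Hilbert spaces. We are concerned with the slow-fast system
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\dif X^\eps_t=AX^\eps_t\dif t+F(X^\eps_t,Y^\eps_t)\dif t+\dif W^1_t,&&X^\eps_0=x\in H_1,\\
&\dif Y^\eps_t=\eps^{-1}BY^\eps_t\dif t+\eps^{-1}G(X^\eps_t,Y^\eps_t)\dif t+\eps^{-1/2}\dif W^2_t,&&Y^\eps_0=y\in H_2.
\end{aligned}\right.
\end{equation}
Here $A$ and $B$ are negative self-adjoint operators, and $(W^1,W^2)$ is a Wiener process for a filtration $(\sF_t)$, whose two components are independent and have covariances $Q_1$ and $Q_2$. As $\eps\to0$, the slow component approaches the solution of
\begin{equation}\label{ave}
\dif\bar X_t=A\bar X_t\dif t+\bar F(\bar X_t)\dif t+\dif W^1_t,\quad \bar X_0=x,\qquad \bar F(x):=\int_{H_2}F(x,y)\mu^x(\dif y),
\end{equation}
where $\mu^x$ is the invariant measure of the frozen equation
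\begin{equation}\label{froz}
\dif Y_t=BY_t\dif t+G(x,Y_t)\dif t+\dif W^2_t.
\end{equation}
The next term in the expansion is described by the limit in law $\bar Z_t$ of
$$
Z^\eps_t:=\eps^{-1/2}(X^\eps_t-\bar X_t).
$$

Stochastic averaging goes back to Khasminskii \cite{K}. It was extended to reaction-diffusion systems by Cerrai and Freidlin \cite{CF} and Cerrai \cite{Ce}, and to SPDEs with H\"older coefficients in \cite{SXX}. Rates of convergence were obtained by Br\'ehier \cite{Br1,Br2} and by Wang and Roberts \cite{WR}. The order $1/2$ with the supremum in time inside the expectation was proved by Ge, Sun and Xie \cite{GSX} for smooth coefficients and multiplicative noise, and by de Feo \cite{dF} for cylindrical noise when $G$ does not depend on $x$. Normal deviations were established in \cite{Ce2,WR}. In all these results the error is measured in the norm of $H_1$.

Since $A$ is unbounded, one would like to control the error in the spaces $H^\gamma:=\cD((-A)^\gamma)$, with norm $|x|_\gamma:=|(-A)^\gamma x|$. The most important of these is the energy space $H^{1/2}$, which is the Sobolev space $W^{1,2}_0$ when $A$ is the Dirichlet Laplacian. The best result we know in this direction is due to R\"ockner, Xie and Yang \cite{RXY}. They take coefficients that are twice differentiable in $x$ and H\"older continuous in $y$, and data $x\in H^\theta$, $y\in\cD((-B)^\theta)$. They prove the strong order $1/2$ in $H^\gamma$ for $\gamma<\theta\wedge1/2$, and every weak order below $1/2$ for the convergence of $Z^\eps_t$ in $H_1$. In \cite[Remark 2.3]{RXY} they argue that the restriction $\gamma<1/2$ should be the best possible.

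In this paper we determine what happens for every $\gamma$. We first show that, for arbitrary initial data and all $q\geq1$,
$$
\sup_{t\in[0,T]}\big(\mE|X^\eps_t-\bar X_t|_\gamma^q\big)^{1/q}\leq C\eps^{\min\{1/2,\,1-\gamma\}},\qquad 0\leq\gamma\leq1,
$$
see {\bf Theorem \ref{main1}}. Thus the full order $1/2$ does hold in the energy space. Convergence persists beyond it, up to and including $\cD(A)$. When the supremum is taken inside the expectation, the bound is unchanged for $\gamma<1/2$. For $1/2\leq\gamma<1$ it acquires the factor $|\log\eps|^{p/2}$, where $p$ is the growth exponent of $F$ in $y$.

We then turn to the normal deviations. For smooth test functions $\varphi$ on $H^\gamma$ we prove
$$
|\mE\varphi(Z^\eps_t)-\mE\varphi(\bar Z_t)|\leq C\big(\eps^{1/2}(t+\eps)^{-\gamma}+\eps^{1-2\gamma}\big),\qquad0\leq\gamma<1/2,
$$
and we show that $Z^\eps_t$ converges in law in $H^{1/2}$, see {\bf Theorem \ref{main2}}. For $\gamma=0$ this removes the loss in the exponent of \cite{RXY}. It also exhibits a second threshold, at $\gamma=1/4$. {\bf Theorem \ref{main3}} shows that all these exponents are optimal, and that in general $X^\eps_t-\bar X_t\notin H^\gamma$ for $\gamma>1$ and $\bar Z_t\notin H^\gamma$ for $\gamma>1/2$.

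As in \cite{PV,Br2,RXY}, we use the Poisson equation to extract a stochastic convolution from $X^\eps-\bar X$. The main difficulty is at $\gamma=1/2$. The bound $\|(-A)^{1/2}e^{rA}\|^2\leq C/r$ is not integrable, so each dyadic time scale between $\eps$ and $1$ could contribute equally to the bracket of this convolution. We therefore average a second time, inside the bracket and separately on each scale. The errors are summable over the scales. The averaged terms involve essentially different frequencies, and add up to the trace of a single operator. The range $\gamma>1/2$ follows from this critical estimate. We never apply It\^o's formula in the slow variable, which is why Lipschitz dependence on $x$ suffices. For the weak rate we condition on $W^1$, so that the Kolmogorov equation reduces to a Gaussian convolution.

Section 2 contains the assumptions and the results. The Poisson equation is treated in Section 3, strong convergence in Section 4, normal deviations in Section 5 and optimality in Section 6. The a priori estimates are collected in the Appendix. The proofs do not rely on the results of \cite{RXY}.

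\vspace{1mm}
{\bf Notations.} We write $|\cdot|$ for the norm of any Hilbert space, including the Hilbert--Schmidt norm, and $\|\cdot\|$ for the operator norm. For an operator $K$ on $H_1$ we put $\|K\|_\gamma:=\|(-A)^\gamma K\|$. Let $V(z):=1+|z|$. For $m\geq1$ and a separable Hilbert space $H$, which will be clear from the context, $\cB_m$ is the space of Borel maps $h:H_2\to H$ with
$$
[h]_m:=\sup_y|h(y)|/V(y)^m<\infty.
$$
The space $\cC_m$ consists of the G\^ateaux differentiable maps with Hilbert--Schmidt derivative and $[h]_m+[Dh]_m<\infty$. We write $\mu h$ for $\int h\,\dif\mu$.

Throughout, $\eps\in(0,1/3]$ and $\ell:=\log(1/\eps)\geq1$. Constants $C$ may depend on $T,x,y,q,\gamma$ and the data in the assumptions, but not on $\eps$, on time variables or on summation indices. For a random quantity $\xi$ and a number $c$, the notation
$$
\xi\preceq c
$$
means that $|\xi|$ is dominated by a random variable whose $L^q(\Omega)$ norm is at most $C_qc$ for every $q<\infty$. By the inequalities of H\"older and Minkowski, such bounds can be multiplied, summed and integrated.

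\section{Statement of the main results}

\subsection{Assumptions and preliminaries}

Let $\{e_{i,n}\}_{n\geq1}$ be an orthonormal basis of $H_i$.

\vspace{2mm}
\noindent{\bf (A1):} $Ae_{1,n}=-\alpha_ne_{1,n}$ and $Be_{2,n}=-\beta_ne_{2,n}$, where $(\alpha_n)$ and $(\beta_n)$ are positive and non-decreasing.

\vspace{2mm}
\noindent{\bf (A2):} $\Tr Q_1<\infty$, and $Q_2e_{2,n}=\lambda_ne_{2,n}$ with $(\lambda_n)$ positive and bounded. For some $\kappa\in(0,1/2]$,
$$
\sum_n\lambda_n\beta_n^{2\kappa-1}<\infty,\qquad\int_0^1\Lambda(t)\dif t<\infty,\quad\text{where }\ \Lambda(t)^2:=\sup_n\frac{2\beta_n}{\lambda_n(e^{2\beta_nt}-1)}.
$$

\noindent{\bf (A3):} $F$ and $G$ are Borel, $c_G:=\sup|G|<\infty$, and for some $p\geq1$,
\begin{gather*}
|F(x,y)|\leq C(1+|x|+|y|^p),\\
|F(x,y)-F(x',y)|\leq CV(y)^p|x-x'|,\qquad|G(x,y)-G(x',y)|\leq C|x-x'|.
\end{gather*}

For the normal deviations we add the following condition.

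\vspace{2mm}
\noindent{\bf (A4):} $\Tr((-A)Q_1)<\infty$, the maps $F$ and $G$ are differentiable in $x$, and
$$
\|D_xF(x,y)-D_xF(x',y)\|\leq CV(y)^p|x-x'|,\quad\|D_xG(x,y)-D_xG(x',y)\|\leq C|x-x'|.
$$

Regularity in the fast variable is used only for $\gamma=1$, in the following form.

\vspace{2mm}
\noindent{\bf (H):} $|F(x,y)-F(x,y')|\leq C|y-y'|^\eta(1+|x|+|y|^p+|y'|^p)$ for some $\eta\in(0,1]$.

\vspace{2mm}
All five conditions follow from the hypotheses of \cite[Theorems 2.2 and 2.4]{RXY}. We shall often use the elementary bounds
\begin{equation}\label{sg}
\|e^{tA}\|_\gamma\leq Ct^{-\gamma}\quad(\gamma\geq0),\qquad\|e^{tA}-e^{sA}\|\leq\frac{t-s}{t}\quad(0\leq s<t),
\end{equation}
and their analogues for $B$. The second one is the inequality $z^{s/t}-z\leq1-s/t$ for $z\in(0,1]$.

Our results hold for every continuous adapted mild solution of \eqref{sys}, on any stochastic basis, and uniqueness is not needed. Such solutions exist, for instance, if $F$ and $G$ are locally Lipschitz. If $Q_2^{-1}$ is bounded, they exist without further conditions, by Girsanov's theorem. The transition semigroup $T^x_t$ of \eqref{froz} and the measure $\mu^x$ are constructed in Section 3. We show there that $\bar F$ is Lipschitz on bounded sets and has linear growth, so that \eqref{ave} is well posed.

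\subsection{Main results}

\begin{theorem}[Strong convergence]\label{main1}
Assume {\bf (A1)}--{\bf (A3)}. Let $T>0$, $q\geq1$, $x\in H_1$ and $y\in H_2$.

\noindent{\rm(i)} Let $\gamma\in[0,1]$, and assume {\bf (H)} if $\gamma=1$. Then
\begin{equation}\label{r1}
\sup_{t\in[0,T]}\big(\mE|X^\eps_t-\bar X_t|^q_\gamma\big)^{1/q}\leq C\eps^{\min\{1/2,\,1-\gamma\}}.
\end{equation}
If moreover $\gamma>1/2$, then for every fixed $t$,
\begin{equation}\label{r2}
\lim_{\eps\to0}\eps^{\gamma-1}\big(\mE|X^\eps_t-\bar X_t|^q_\gamma\big)^{1/q}=0.
\end{equation}

\noindent{\rm(ii)} We have
\begin{equation}\label{r3}
\Big(\mE\sup_{t\in[0,T]}|X^\eps_t-\bar X_t|^q_\gamma\Big)^{1/q}\leq
\begin{cases}C\eps^{1/2},&0\leq\gamma<1/2,\\ C\eps^{1-\gamma}|\log\eps|^{p/2},&1/2\leq\gamma<1.\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
(i) The estimates concern the difference only. The variables $X^\eps_t$ and $\bar X_t$ need not belong to $H^\gamma$.

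(ii) Let $A=B$ be the Dirichlet Laplacian on $L^2(0,1)$, let $Q_1$ be of trace class, and let $Q_2=I$. Let $F,G$ be the Nemytskii operators of Borel functions $f,g$ that are uniformly Lipschitz in the first variable, with $g$ bounded and $f$ of linear growth. Then {\bf (A1)}--{\bf (A3)} hold, and \eqref{r1} gives the order $1/2$ in $W^{1,2}_0(0,1)$. Neither this noise nor these coefficients are allowed in \cite{RXY}.

(iii) We do not treat multiplicative noise, or a slow noise of infinite trace. For these, see the results in $H_1$ of \cite{GSX,dF}.
\end{remark}

To describe the limit of $Z^\eps_t$, put $\delta F:=F-\bar F$ and
\begin{equation}\label{Psi}
\Psi(x,\cdot):=\int_0^\infty T^x_t\,\delta F(x,\cdot)\,\dif t,\qquad a:=D_y\Psi\,Q_2\,(D_y\Psi)^*,\qquad\Sigma(x):=\mu^xa(x,\cdot).
\end{equation}
The operators $a(x,y)$ and $\Sigma(x)$ are non-negative and, by Section 3, of trace class. Let $\tilde W$ be a cylindrical Wiener process in $H_1$ independent of $W^1$, and let
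\begin{equation}\label{lim}
\dif\bar Z_t=\big(A+D\bar F(\bar X_t)\big)\bar Z_t\dif t+\Sigma(\bar X_t)^{1/2}\dif\tilde W_t,\qquad\bar Z_0=0.
\end{equation}
For $H^\gamma$-valued random variables we define
$$
d_\gamma(Z,Z'):=\sup_\varphi|\mE\varphi(Z)-\mE\varphi(Z')|,
$$
where $\varphi$ runs over the functions in $C^3(H^\gamma)$ whose Fr\'echet derivatives of orders $1$, $2$ and $3$ are bounded by $1$.

\begin{theorem}[Normal deviations]\label{main2}
Assume {\bf (A1)}--{\bf (A4)}. Let $T>0$, $y\in H_2$, and $x\in H^\theta$ for some $\theta>0$.

\noindent{\rm(i)} For every $\gamma\in[0,1/2)$ and $t\in[0,T]$,
\begin{equation}\label{r4}
d_\gamma(Z^\eps_t,\bar Z_t)\leq C\big(\eps^{1/2}(t+\eps)^{-\gamma}+\eps^{1-2\gamma}\big).
\end{equation}
In particular, $\sup_{t\leq T}d_0(Z^\eps_t,\bar Z_t)\leq C\eps^{1/2}$.

\noindent{\rm(ii)} For every $t$, we have $\bar Z_t\in H^{1/2}$ almost surely, and $Z^\eps_t$ converges to $\bar Z_t$ in law in $H^{1/2}$, with convergence of all moments of the norm.
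\end{theorem}

\begin{remark}
In the setting of \cite{RXY}, equation \eqref{froz} has a stationary solution. Along it, formula \eqref{ito} below and the product rule give
$$
\Sigma(x)=\mu^x\big(\delta F\otimes\Psi+\Psi\otimes\delta F\big)(x,\cdot).
$$
Thus \eqref{lim} is the limit found in \cite{RXY}, with the covariance written in symmetric form.
\end{remark}

For the lower bounds we normalize $\beta_1=\lambda_1=1$ and take
\begin{equation}\label{ex}
G=0,\qquad F(x,y)=f(\langle y,e_{2,1}\rangle)\,v,\qquad f(u):=u(1+u^2)^{(p-1)/2},\quad v\in H_1.
\end{equation}
These coefficients are smooth and satisfy all our conditions, as well as those of \cite{RXY}. The difference $X^\eps-\bar X$ then depends neither on $x$ nor on $Q_1$.

\begin{theorem}[Optimality]\label{main3}
Assume {\bf (A1)}, {\bf (A2)} and $\alpha_n\to\infty$. Let $\omega$ be any positive function with $\omega(\eps)\to0$ as $\eps\to0$. There are $v\in H_1$ and a sequence $\eps_k\to0$ such that the following holds for \eqref{ex} and all $t,T>0$. The inequalities involving $\omega$ hold at $\eps=\eps_k$ for all large $k$.

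\noindent{\rm(i)} If $p=1$ and $y=0$, then $\liminf_{\eps\to0}\eps^{-1/2}\mE|X^\eps_t-\bar X_t|>0$, and
$$
\mE|X^\eps_t-\bar X_t|_\gamma\geq\omega(\eps)\eps^{1-\gamma}\quad(\gamma\leq1),\qquad d_\gamma(Z^\eps_t,\bar Z_t)\geq\omega(\eps)\eps^{1-2\gamma}\quad(\gamma\leq1/2).
$$
Almost surely, $X^\eps_t-\bar X_t\notin H^\gamma$ for $\gamma>1$, and $\bar Z_t\notin H^\gamma$ for $\gamma>1/2$.

\noindent{\rm(ii)} If $p=1$ and $y=e_{2,1}$, then $\liminf_{\eps\to0}\eps^{-1/2}d_0(Z^\eps_t,\bar Z_t)>0$, and
$$
d_\gamma(Z^\eps_\eps,\bar Z_\eps)\geq\omega(\eps)\eps^{1/2-\gamma}\quad(\gamma\leq1/2).
$$

\noindent{\rm(iii)} If $p\geq1$ and $y=0$, then
$$
\mE\sup_{s\leq T}|X^\eps_s-\bar X_s|_\gamma\geq\omega(\eps)\eps^{1-\gamma}|\log\eps|^{p/2}\quad(\gamma<1).
$$
\end{theorem}

In particular, the strong convergence in $\cD(A)$ and the central limit theorem in $H^{1/2}$ can be arbitrarily slow.

\section{Poisson equation in Hilbert space}

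In this section we assume {\bf (A1)}--{\bf (A3)} and work on the fast time scale. We call $Y$ \emph{admissible} if it is a continuous adapted mild solution of
$$
\dif Y_t=(BY_t+g_t)\dif t+\dif W_t,
$$
where $W$ is a $Q_2$-Wiener process for some filtration $(\sG_t)$, the drift is progressively measurable with $|g_t|\leq c_G$, and $Y_0$ has all moments. Then
\begin{equation}\label{mom}
|Y_t|\leq e^{-\beta_1t}|Y_0|+\frac{c_G}{\beta_1}+\Big|\int_0^te^{(t-s)B}\dif W_s\Big|,
\end{equation}
and the moments of the last term are bounded in $t$. With $T^x_t$ and $\mu^x$ as in Lemma \ref{erg} below, the solution operator of the Poisson equation is
$$
S^xh:=\int_0^\infty(T^x_th-\mu^xh)\,\dif t.
$$
Since $G$ and $h$ are only measurable in $y$, we express the equation through It\^o's formula.

\begin{theorem}\label{PP}
Let $m\geq1$.

\noindent{\rm(i)} The maps $x\mapsto S^x\in\sL(\cB_m,\cC_m)$ and $x\mapsto\mu^x\in\sL(\cB_m,H)$ are bounded and Lipschitz. Under {\bf (A4)} they have bounded and Lipschitz Fr\'echet derivatives.

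\noindent{\rm(ii)} Let $Y$ be admissible, $h\in\cB_m$ and $\psi=S^xh$. Then
\begin{equation}\label{ito}
\dif\psi(Y_t)=-\big(h(Y_t)-\mu^xh\big)\dif t+D\psi(Y_t)\big(g_t-G(x,Y_t)\big)\dif t+D\psi(Y_t)\dif W_t.
\end{equation}
\end{theorem}

\subsection{The frozen transition semigroup}

As in \cite{CG,DF}, we perturb the Ornstein--Uhlenbeck semigroup. Let $\cN_t$ be the centered Gaussian measure with covariance $\Gamma_t:=\int_0^te^{2sB}Q_2\dif s$, and let $R_th(y):=\int h(e^{tB}y+z)\cN_t(\dif z)$. Note that $\Lambda(t)=\|\Gamma_t^{-1/2}e^{tB}\|$ is non-increasing. The Cameron--Martin formula gives
\begin{equation}\label{cm}
DR_th(y)k=\int h(e^{tB}y+z)\,\langle\Gamma_t^{-1/2}e^{tB}k,\Gamma_t^{-1/2}z\rangle\,\cN_t(\dif z),
\end{equation}
see \cite[Chapter 9]{DZ}. Applying the Cauchy--Schwarz inequality to each coordinate of $h$ and summing, we get $|DR_th|^2\leq\Lambda(t)^2R_t|h|^2$ in the Hilbert--Schmidt norm. Hence
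\begin{equation}\label{ou}
[R_th]_m\leq C[h]_m,\qquad[DR_th]_m\leq C\Lambda(t)[h]_m.
\end{equation}
The last part of the next lemma uses the classical link between null controllability and equivalence of laws, see \cite{DZ,MN}.

\begin{lemma}
Let $Y$ be admissible, $h\in\cB_m$ and $u:=\int_0^\infty e^{-t}R_th\,\dif t$. Then
\begin{align}
\mE[h(Y_t)|\sG_0]&=R_th(Y_0)+\int_0^t\mE[DR_{t-s}h(Y_s)g_s|\sG_0]\dif s,\label{a}\\
\dif u(Y_t)&=\big((u-h)(Y_t)+Du(Y_t)g_t\big)\dif t+Du(Y_t)\dif W_t.\label{b}
\end{align}
If $0\leq h\leq1$, then on $\{|Y_0|\leq L\}$,
\begin{equation}\label{c}
C_L^{-1}(\cN_1h)^2\leq\mE[h(Y_1)|\sG_0]\leq(C_L\,\cN_1h)^{1/2},
\end{equation}
where $C_L$ depends only on $L$, $c_G$ and $\Lambda$.
\end{lemma}

\begin{proof}
If $h$ is a $C_b^\infty$ function of finitely many coordinates, \eqref{a} and \eqref{b} follow from the finite dimensional It\^o formula. By \eqref{cm}, \eqref{ou} and dominated convergence, both identities are stable under pointwise convergence of $h$ with $[h]_m$ bounded. The monotone class theorem extends them to $\cB_m$.

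For \eqref{c}, write $W=Q_2^{1/2}\mathsf w$ with $\mathsf w$ cylindrical, and define the adapted control
$$
\mathsf u_r:=Q_2^{1/2}e^{(1-r)B}\Big(\Gamma_1^{-1}e^BY_0+\int_0^r\Gamma_{1-s}^{-1}e^{(1-s)B}g_s\dif s\Big),\qquad r<1.
$$
This makes sense because $\|\Gamma_t^{-1}e^{tB}\|\leq\Lambda(t/2)^2$. Since $\int_s^1e^{2(1-r)B}Q_2\dif r=\Gamma_{1-s}$, Minkowski's inequality and Fubini's theorem give
$$
\|\mathsf u\|_{L^2(0,1)}\leq\Lambda(1)|Y_0|+c_G\int_0^1\Lambda(s)\dif s,\qquad Y_1=\int_0^1e^{(1-r)B}Q_2^{1/2}(\dif\mathsf w_r+\mathsf u_r\dif r).
$$
On $\{|Y_0|\leq L\}$, the Girsanov density $\mathsf D$ which removes $\mathsf u$ therefore satisfies $\mE[\mathsf D^2+\mathsf D^{-1}|\sG_0]\leq C_L$ and $\mE[\mathsf Dh(Y_1)|\sG_0]=\cN_1h$. Both bounds in \eqref{c} follow from the Cauchy--Schwarz inequality.
\end{proof}

For a bounded Borel map $g:H_2\to H_2$, put $\partial_g\psi(y):=D\psi(y)g(y)$. If $|g|\leq c_G$, we define
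\begin{equation}\label{dyson}
T^g:=\sum_{n\geq0}R*(\partial_gR)^{*n},\qquad T^x:=T^{G(x,\cdot)},
\end{equation}
where $*$ is convolution in time and the integrals are taken pointwise in $y$. The function $\sum_{n\geq1}(C\Lambda)^{*n}$ is locally integrable, since $C\int_0^\infty e^{-ct}\Lambda(t)\dif t<1$ for large $c$. By \eqref{ou}, the series for $T^g_th$ thus converges in $\cB_m$, and $[DT^g_th]_m/[h]_m$ is bounded by a locally integrable function of $t$ which does not depend on $g$ or $h$.

In \eqref{a}, write $g_s=(g_s-g(Y_s))+g(Y_s)$, apply \eqref{a} again to $\partial_gR_{t-s}h$, and iterate. The remainder after $n$ steps is at most $C[h]_mV(Y_0)^m\int_0^t(C\Lambda)^{*n}$. We obtain
\begin{equation}\label{duh}
\mE[h(Y_t)|\sG_0]=T^g_th(Y_0)+\int_0^t\mE\big[DT^g_{t-s}h(Y_s)\big(g_s-g(Y_s)\big)\big|\sG_0\big]\dif s.
\end{equation}
In particular, every solution of \eqref{froz} has the transition semigroup $T^x$.

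\begin{lemma}\label{erg}
$T^x$ is a Markov semigroup with a unique invariant probability measure $\mu^x$. For every $m\geq1$ there are $C,\lambda>0$ and a function $\Lambda_*$ with $\int_0^\infty e^{\lambda t}\Lambda_*(t)\dif t<\infty$, all independent of $x$, such that
\begin{equation}\label{mix}
\mu^xV^m\leq C,\qquad[T^x_th-\mu^xh]_m\leq Ce^{-\lambda t}[h]_m,\qquad[DT^x_th]_m\leq\Lambda_*(t)[h]_m.
\end{equation}
\end{lemma}

\begin{proof}
First let $g$ be Lipschitz. The equation with drift $g$ is then well posed, and $T=T^g$ is its transition semigroup by \eqref{duh}. We follow the proof of Harris' theorem in \cite{HM}. By \eqref{mom}, there are $t_0,C_0\geq1$ with $T_{t_0}V^m\leq V^m/2+C_0$. By Chebyshev's inequality and \eqref{c}, applied on $[t_0-1,t_0]$, there is $c\in(0,1)$ such that $T_{t_0}\one_E(y)\geq2c\,\cN_1(E)^2$ for all Borel sets $E$ whenever $V(y)^m\leq8C_0$. For two such points,
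$$
T_{t_0}\one_E(y)-T_{t_0}\one_E(y')\leq1-2c\big(\cN_1(E^c)^2+\cN_1(E)^2\big)\leq1-c.
$$
Consider the distance $\big(2+\frac{c}{2C_0}(V(y)^m+V(y')^m)\big)\one_{y\neq y'}$. A maximal coupling at time $t_0$ contracts it in the mean. The factor is $1-c/2$ if $V(y)^m+V(y')^m\leq8C_0$, and $(2+3c)/(2+4c)$ otherwise. Consequently
\begin{equation}\label{har}
T_tV^m\leq CV^m,\qquad|T_th(y)-T_th(y')|\leq Ce^{-\lambda t}\big(V(y)^m+V(y')^m\big)[h]_m,
\end{equation}
with constants that depend on $g$ only through $c_G$.

Suppose that $g_n\to g$ and $h_n\to h$ pointwise, with $|g_n|\leq c_G$ and $[h_n]_m$ bounded. Dominated convergence in \eqref{dyson} shows that $T^{g_n}_th_n\to T^g_th$ pointwise. Hence the class of $g$ for which $T^g$ is a Markov semigroup satisfying \eqref{har} is closed under pointwise limits. It contains the Lipschitz maps into the closed ball of radius $c_G$, and therefore all Borel maps into that ball.

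By \eqref{har}, $[T_{t+s}h-T_th]_m\leq Ce^{-\lambda t}[h]_m$. This gives $\mu^x$, its uniqueness, and the first two bounds. For the third, fix $t_1>0$ at which the locally integrable bound for $DT_t$ is finite. For $t>t_1$ we write $DT_th=DT_{t_1}(T_{t-t_1}h-\mu^xh)$, and we decrease $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{PP}}

\begin{proof}
(i) Boundedness follows from \eqref{mix}. The operator $\Delta:=\partial_{G(x',\cdot)-G(x,\cdot)}$ has norm at most $C|x'-x|$ in $\sL(\cC_m,\cB_m)$. Telescoping in \eqref{dyson} gives $T^{x'}-T^x=T^{x'}*\Delta T^x$. Letting $t\to\infty$, we find $\mu^{x'}-\mu^x=\mu^{x'}\Delta S^x$. Subtracting these two identities yields
$$
(T^{x'}_t-\mu^{x'})-(T^x_t-\mu^x)=\int_0^t(T^{x'}_{t-s}-\mu^{x'})\Delta T^x_s\dif s-\mu^{x'}\int_t^\infty\Delta T^x_s\dif s.
$$
We integrate in $t$ and obtain
$$
S^{x'}-S^x=S^{x'}\Delta S^x-\mu^{x'}\Delta S^xS^x.
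$$
Thus both maps are Lipschitz. Under {\bf (A4)} we have $\Delta=\partial_{D_xG(x,\cdot)(x'-x)}+O(|x'-x|^2)$. Replacing $S^{x'}$ and $\mu^{x'}$ by $S^x$ and $\mu^x$ on the right-hand sides also costs $O(|x'-x|^2)$. This identifies the derivatives as sums of products of bounded Lipschitz maps.

(ii) Let $g=G(x,\cdot)$ and $\tilde h:=\psi+h-\mu^xh$. The semigroup property gives $\psi=\int_0^\infty e^{-t}T^x_t\tilde h\,\dif t$. Taking the Laplace transform of $T^x=R+R*\partial_gT^x$, we get
$$
\psi=\int_0^\infty e^{-t}R_t(\tilde h+\partial_g\psi)\dif t.
$$
Now \eqref{ito} follows from \eqref{b}.
\end{proof}

By conditioning, \eqref{ito} and \eqref{duh} remain valid when $x$, $g$ and $h$ depend measurably on a $\sG_0$-measurable parameter. Theorem \ref{PP} and {\bf (A3)} show that each of the maps $f=\bar F,\ \delta F,\ \Psi,\ D_y\Psi$ satisfies
\begin{equation}\label{lip}
[f(x,\cdot)]_p\leq CV(x),\qquad[f(x',\cdot)-f(x,\cdot)]_p\leq CV(x)|x'-x|.
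\end{equation}
Consequently $f=a$ and $f=\Sigma$ satisfy, in the trace norm,
\begin{equation}\label{lip2}
[f(x,\cdot)]_{2p}\leq CV(x)^2,\qquad[f(x',\cdot)-f(x,\cdot)]_{2p}\leq C\big(V(x)+V(x')\big)^2|x'-x|.
\end{equation}
Under {\bf (A4)}, the maps $x\mapsto\bar F(x)$ and $x\mapsto\Psi(x,\cdot)\in\cC_p$ are differentiable. Their derivatives at $x$ are bounded by $CV(x)$, and their first order Taylor remainders at $x$ by $CV(x)|x'-x|^2$.

\section{Strong convergence in the averaging principle}

From now on we omit the superscript $\eps$ and write $V_s:=V(Y_s)$. We use the estimates of Lemma \ref{apr} freely. In particular, $V^*:=\sup_{s\leq T+1}V_s\preceq\sqrt\ell$, and there is a random variable $\Xi\preceq1$ such that
\begin{equation}\label{Xi}
V(X_s)+V(\bar X_s)\leq\Xi,\qquad|X_t-X_s|\leq\Xi\Big(\frac{t-s}t\Big)^{1/4},\qquad0\leq s<t\leq T+1.
\end{equation}

\subsection{Decomposition of the fluctuation}

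The process $W^2$ is also a Wiener process for $\sG_t:=\sF_t\vee\sigma(W^1)$, and $\bar X$ is $\sG_0$-measurable. For each $u$, the process $(Y_{u+\eps t})_{t\geq0}$ is admissible. Thus, for $\sG_u$-measurable $h$ and $\psi=S^{X_u}h$, formula \eqref{ito} reads
\begin{align}\label{ito2}
\int_u^{u'}\big(h(Y_s)-\mu^{X_u}h\big)\dif s&=\eps\big[\psi(Y_u)-\psi(Y_{u'})\big]+\sqrt\eps\int_u^{u'}D\psi(Y_s)\dif W^2_s\nonumber\\
&\quad+\int_u^{u'}D\psi(Y_s)\big[G(X_s,Y_s)-G(X_u,Y_s)\big]\dif s.
\end{align}
The quantity to be estimated is
$$
J_t:=\int_0^te^{(t-s)A}\delta F(X_s,Y_s)\dif s.
$$
As in Khasminskii's method, we freeze the slow variable on a grid. Let $\rho\in\{\eps,\eps^2\}$, $t_k:=k\rho$, and $\hat X_s:=X_{t_k}$ for $s\in[t_k,t_{k+1})$. We also cut off the semigroup near zero, and set
\begin{gather*}
K_r:=\Big(1\wedge\frac r\eps\Big)e^{rA},\qquad w_\gamma(r):=\frac{\eps\,r^{-\gamma}}{r+\eps},\\
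b_r(x,y):=(e^{rA}-K_r)\delta F(x,y)-\eps K_r'\Psi(x,y).
\end{gather*}
Note that $\mu^xb_r(x,\cdot)=0$. By \eqref{sg}, for $\gamma\in[0,1)$,
\begin{equation}\label{K}
\|K_r\|_\gamma\leq C(r+\eps)^{-\gamma},\qquad\|e^{rA}-K_r\|_\gamma+\eps\|K_r'\|_\gamma\leq Cw_\gamma(r).
\end{equation}

Apply \eqref{ito2} on each grid interval with $h=F(X_{t_k},\cdot)$. It shows that $\Psi(\hat X_s,Y_s)$ is a semimartingale with martingale part $\eps^{-1/2}M$ between the grid points and with jumps $j_k$ at these points, where
$$
M_t:=\int_0^tD_y\Psi(\hat X_s,Y_s)\dif W^2_s,\qquad j_k:=\Psi(X_{t_k},Y_{t_k})-\Psi(X_{t_{k-1}},Y_{t_k}).
$$
We integrate by parts against the Lipschitz function $s\mapsto K_{t-s}$, which vanishes at $s=t$. This gives
\begin{equation}\label{dec}
J_t=\sqrt\eps\,N_t+\sB_t+\sR_t,\qquad N_t:=\int_0^tK_{t-s}\dif M_s,\qquad\sB_t:=\int_0^tb_{t-s}(\hat X_s,Y_s)\dif s,
\end{equation}
with the remainder
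\begin{align*}
\sR_t&:=\eps K_t\Psi(x,y)+\eps\sum_{0<t_k\leq t}K_{t-t_k}j_k+\int_0^te^{(t-s)A}\big[\delta F(X_s,Y_s)-\delta F(\hat X_s,Y_s)\big]\dif s\\
&\quad+\int_0^tK_{t-s}D_y\Psi(\hat X_s,Y_s)\big[G(X_s,Y_s)-G(\hat X_s,Y_s)\big]\dif s.
\end{align*}

\begin{lemma}\label{rem}
Let $\rho=\eps$ and $0<\gamma<1$. For $0<t\leq T$,
$$
|\sB_t|_\gamma\preceq\eps^{1-\gamma},\qquad|\sR_t|_\gamma\preceq\sqrt\eps\,t^{1/2-\gamma},\qquad\sup_{t\leq T}|\sB_t+\sR_t|_\gamma\preceq\sqrt\eps+\eps^{1-\gamma}\ell^{p/2}.
$$
\end{lemma}

\begin{proof}
We have $|\sB_t|_\gamma\leq C\Xi\int_0^tw_\gamma(t-s)V_s^p\dif s$ and $\int_0^\infty w_\gamma=C\eps^{1-\gamma}$. This gives both bounds for $\sB$. By \eqref{lip} and \eqref{K},
$$
|\sR_t|_\gamma\leq C(t\wedge\eps)t^{-\gamma}+C\Xi\int_0^t(t-s)^{-\gamma}\zeta_s\dif s,
$$
where $\zeta_s:=V_s^p|X_s-X_{t_k}|+V_{t_{k+1}}^p|X_{t_{k+1}}-X_{t_k}|$ for $s\in[t_k,t_{k+1})$. By \eqref{sg} and Lemma \ref{apr}(ii),
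$$
\zeta_s\leq\sqrt\eps\,\zeta_s'+C\big(V_s^p+V_{t_{k+1}}^p\big)\frac{\eps}{s+\eps},\qquad\zeta'_s\preceq1.
$$
In particular $\zeta_s\preceq\sqrt{\eps/s}$, which gives the bound at a fixed time. For the supremum, H\"older's inequality shows that $\sup_t\int_0^t(t-s)^{-\gamma}\zeta_s'\dif s\preceq1$. The other term contributes at most $C\Xi(V^*)^p\eps^{1-\gamma}$, because $\eps/(s+\eps)\leq(\eps/s)^{1-\gamma}$.
\end{proof}

The next lemma performs the averaging on a single time window. It holds for both values of $\rho$.

\begin{lemma}\label{win}
Let $f:H_1\times H_2\to H$ be Borel and satisfy \eqref{lip2}, and put $\bar f(x):=\mu^xf(x,\cdot)$. Let $I=[u,u+\tau]$ with $u\geq0$ and $\tau\geq\eps$, and let $t\in[u+\tau,u+2\tau]$, $t\leq T$. Then
$$
\frac1\tau\int_If(\hat X_s,Y_s)\dif s-\bar f(X_t)=\mathfrak m_I(f)+\mathfrak r_I(f),
$$
where
\begin{gather*}
\mathfrak m_I(f):=\frac{\sqrt\eps}\tau\int_ID\big[S^{X_u}f(X_u,\cdot)\big](Y_s)\dif W^2_s,\\
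|\mathfrak r_I(f)|\leq C\Xi^3\Big[\frac\eps\tau\big(V_u^{2p}+V_{u+\tau}^{2p}\big)+\Big(\frac\tau t\Big)^{1/4}\frac1\tau\int_IV_s^{2p}\dif s\Big].
\end{gather*}
In particular, $\mathfrak m_I(f)+\mathfrak r_I(f)\preceq(\eps/\tau)^{1/2}+(\tau/t)^{1/4}$.
\end{lemma}

\begin{proof}
By \eqref{Xi}, all the points $X_s$ and $\hat X_s$ with $s\in I$ lie within $\Xi(3\tau/t)^{1/4}$ of $X_t$. We may therefore replace $\hat X_s$ and $X_t$ by $X_u$, with an error of the size allowed for $\mathfrak r_I(f)$. It remains to apply \eqref{ito2} with $h=f(X_u,\cdot)$, together with Theorem \ref{PP}(i). The last assertion follows from the Burkholder--Davis--Gundy inequality.
\end{proof}

\subsection{The critical norm}

In the rest of Section 4 we take $\rho=\eps$.

\begin{lemma}[Strong fluctuation estimates]\label{strf}
For $t\leq T$ and $\gamma<1/2$,
$$
|J_t|_{1/2}\preceq\sqrt\eps,\qquad\sup_{t\leq T}|J_t|_\gamma\preceq\sqrt\eps,\qquad\sup_{t\leq T}|J_t|_{1/2}\preceq\sqrt\eps\,\ell^{p/2}.
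$$
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} For the first bound, Lemma \ref{rem} leaves only $N_t$ to be estimated. For later use we insert a spectral projection $P$ of $A$; at present $P$ is the identity. By the Burkholder--Davis--Gundy inequality it suffices to bound the bracket
$$
\sQ:=\int_0^t\Tr\big[P(-A)K_{t-s}^2\,a(\hat X_s,Y_s)\big]\dif s.
$$
Let $\tau_0:=\eps$. For those $j\geq0$ with $2^{j+1}\tau_0\leq t$, define
\begin{equation}\label{dy}
\tau_j:=2^j\tau_0,\qquad I_j:=[t-2\tau_j,t-\tau_j],\qquad\Pi_j:=\tau_j(-A)e^{2\tau_jA}.
\end{equation}
For $s\in I_j$ we have $(-A)e^{2(t-s)A}\leq\Pi_j/\tau_j$. Since $\sum_j2^jz\,e^{-2^{j+1}z}$ is bounded for $z>0$, the non-negative operators $\Pi_j$ satisfy
\begin{equation}\label{orth}
\Big\|\sum_j\Pi_j\Big\|\leq C.
\end{equation}
The functions $f_j:=\Tr[P\Pi_ja]$ satisfy \eqref{lip2} uniformly in $j$ and $P$. By Lemma \ref{win},
\begin{equation}\label{ej}
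\mathfrak e_j:=\frac1{\tau_j}\int_{I_j}f_j(\hat X_s,Y_s)\dif s-\Tr[P\Pi_j\Sigma(X_t)]\preceq2^{-j/2}+(\tau_j/t)^{1/4}.
\end{equation}
The set $I_*:=[0,t]\setminus\bigcup_jI_j$ is contained in $[0,t/2]\cup[t-\eps,t]$, so that $\int_{I_*}(t-s+\eps)^{-1}\dif s\leq C$. From \eqref{K} and \eqref{orth} we obtain
\begin{equation}\label{Q}
\sQ\leq C\int_{I_*}\frac{\Tr[Pa(\hat X_s,Y_s)]}{t-s+\eps}\dif s+C\Tr[P\Sigma(X_t)]+\sum_j|\mathfrak e_j|\preceq1.
\end{equation}

\noindent{\bf Step 2.} Let $0<\gamma<1/2$, and put $K_r=0$ for $r<0$. By \eqref{K}, $\|K_r\|_\gamma\leq Cr^{-\gamma}$ and $\|K'_r\|_\gamma\leq Cr^{-1-\gamma}$. Hence
$$
\int_{\mathbb R}\|K_{r+u}-K_r\|_\gamma^2\dif r\leq Cu^{1-2\gamma},\qquad|N_{t+u}-N_t|_\gamma\preceq u^{1/2-\gamma}.
$$
Kolmogorov's criterion and Lemma \ref{rem} give the second bound. The case $\gamma=0$ follows.

\vspace{1mm}
\noindent{\bf Step 3.} For the third bound we use \eqref{dy} with $\tau_0:=\eps\ell<1/2$. By Lemma \ref{apr}(iii),
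$$
\Theta:=\max_k\frac1{\tau_0}\int_{k\tau_0}^{(k+1)\tau_0}V_s^{2p}\dif s\preceq\ell^{p-1},
$$
where the maximum is over the intervals contained in $[0,T+1]$. The Cauchy--Schwarz inequality in each mode gives
$$
\Big|\int_u^te^{(t-s)A}\phi_s\dif s\Big|_{1/2}^2\leq\frac12\int_u^t|\phi_s|^2\dif s.
$$
Therefore, if $(k+1)\tau_0\leq t\leq(k+2)\tau_0$, or if $k=0$ and $t\leq\tau_0$, then
$$
|J_t|_{1/2}\leq|e^{\tau_0A}J_{k\tau_0}|_{1/2}+C\Xi\sqrt{\tau_0\Theta}.
$$
The last term is $\preceq\sqrt\eps\,\ell^{p/2}$. Let $\mathbb T:=\{2\tau_0,3\tau_0,\dots\}\cap[0,T]$. By Lemma \ref{rem}, it remains to prove that $\max_{t\in\mathbb T}|e^{\tau_0A}N_{t-\tau_0}|_{1/2}\preceq\ell^{p/2}$. By Lemma \ref{max}, this follows from
\begin{equation}\label{goal}
\max_{t\in\mathbb T}\sQ_t\preceq\ell^{p-1},\qquad\sQ_t:=\int_0^{t-\tau_0}\Tr\big[(-A)e^{2(t-s)A}a(\hat X_s,Y_s)\big]\dif s.
\end{equation}

To prove \eqref{goal} we truncate at the levels $L_j:=2^{j/(8p)}$, and put
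$$
\tilde f_j(x,y):=\Tr[\Pi_ja(x,y)]\one_{\{V(y)\leq L_j\}}.
$$
These functions still satisfy \eqref{lip2}, and $\mu^x\tilde f_j(x,\cdot)\leq\Tr[\Pi_j\Sigma(x)]$. The part of $[0,t-\tau_0]$ not covered by the $I_j$ lies in $[0,t/2]$, and contributes at most $C\Xi^2\Theta$ to $\sQ_t$. Lemma \ref{win} and \eqref{orth} now give
$$
\sQ_t\leq C\Xi^3\Big(\Theta+\frac{(V^*)^{2p}}\ell\Big)+\sum_j\frac{C\Xi^2}{\tau_j}\int_{I_j}V_s^{2p}\one_{\{V_s>L_j\}}\dif s+\sum_j|\mathfrak m_{I_j}(\tilde f_j)|.
$$
The first term is $\preceq\ell^{p-1}$. In the first sum, the maximum over $t\in\mathbb T$ of the $j$-th term is $\preceq L_j^{-1}+2^{-j}\ell^{p-1}$, by Lemma \ref{apr}(iii). For the second sum, note that $[\tilde f_j(x,\cdot)]_1\leq C2^{j/4}V(x)^2$. By Theorem \ref{PP} with $m=1$, the bracket of $\mathfrak m_{I_j}(\tilde f_j)$ is at most
$$
C\Xi^4\,2^{j/2}\,\frac{\eps}{\tau_j^2}\int_{I_j}V_s^2\dif s.
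$$
Its maximum over $t\in\mathbb T$ is $\preceq2^{-j/2}/\ell$, again by Lemma \ref{apr}(iii). Lemma \ref{max} yields $\max_{t\in\mathbb T}|\mathfrak m_{I_j}(\tilde f_j)|\preceq2^{-j/4}$. Summing over $j$ proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

\begin{proof}[Proof of \eqref{r1} and \eqref{r3}]
We have $X_t-\bar X_t=J_t+\bar J_t$, where
$$
\bar J_t:=\int_0^te^{(t-s)A}\bar\phi_s\dif s,\qquad\bar\phi_s:=\bar F(X_s)-\bar F(\bar X_s).
$$
By \eqref{lip}, $|\bar\phi_s|\leq CV(\bar X_s)|X_s-\bar X_s|$. Gronwall's lemma and Lemmas \ref{strf} and \ref{apr}(ii) give
\begin{equation}\label{base}
\sup_{t\leq T}|X_t-\bar X_t|\leq\exp\Big(C\sup_{t\leq T}V(\bar X_t)\Big)\sup_{t\leq T}|J_t|\preceq\sqrt\eps.
\end{equation}
Hence $\sup_{t\leq T}|\bar J_t|_\gamma\preceq\sqrt\eps$ for every $\gamma<1$. With Lemma \ref{strf}, this settles the case $\gamma\leq1/2$.

For $\gamma>1/2$, put $t':=(t-\eps)\vee0$ and $\phi_s:=\delta F(X_s,Y_s)$. Since $J_0=0$,
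\begin{equation}\label{split}
|J_t|_\gamma\leq C\eps^{1/2-\gamma}|J_{t'}|_{1/2}+\Big|\int_{t'}^te^{(t-s)A}\phi_s\dif s\Big|_\gamma.
\end{equation}
If $\gamma<1$, the last term is at most $C\int_{t'}^t(t-s)^{-\gamma}|\phi_s|\dif s$. This is $\preceq\eps^{1-\gamma}$, and it is at most $C\Xi(V^*)^p\eps^{1-\gamma}$ for all $t$. Thus \eqref{r1} and \eqref{r3} follow from Lemma \ref{strf}.

If $\gamma=1$, we add and subtract $\phi_t$ to get
\begin{equation}\label{sch}
\Big|\int_u^te^{(t-s)A}\phi_s\dif s\Big|_1\leq|\phi_t|+\int_u^t\frac{|\phi_t-\phi_s|}{t-s}\dif s.
\end{equation}
By {\bf (H)} and Lemma \ref{apr},
\begin{equation}\label{hol}
\phi_t-\phi_s\preceq\Big(\frac{t-s}{t\wedge\eps}\Big)^{\kappa\eta},\qquad s\in[t',t],
\end{equation}
and so $|J_t|_1\preceq1$. The increment $\bar\phi_t-\bar\phi_s$ is both $\preceq\sqrt\eps$ and $\preceq\sqrt{(t-s)/t}$. Taking the geometric mean and applying \eqref{sch} to $\bar\phi$, we find $|\bar J_t|_1\preceq\eps^{1/4}$.
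\end{proof}

For \eqref{r2}, and later for Theorem \ref{main2}(ii), we need to know that the high frequencies carry little energy. Let $P_\alpha$ be the projection onto the closed span of $\{e_{1,n}:\alpha_n>\alpha\}$, and let
$$
\varrho_\alpha(x,y):=|P_\alpha\delta F(x,y)|+|P_\alpha\Psi(x,y)|+\Tr[P_\alpha a(x,y)]+\Tr[P_\alpha\Sigma(x)].
$$

\begin{lemma}\label{tail}
Let $q\geq2$ and $0<t_*\leq T$. As $\alpha\to\infty$,
$$
\vartheta(\alpha):=\limsup_{\eps\to0}\sup_{s\in[\eps,T]}\big\|\varrho_\alpha(X_s,Y_s)+\varrho_\alpha(\hat X_s,Y_s)\big\|_{L^q}\to0,
$$
and
$$
\limsup_{\eps\to0}\sup_{t\in[t_*,T]}\eps^{-1/2}\big(\mE|P_\alpha J_t|_{1/2}^q\big)^{1/q}\to0.
$$
\end{lemma}

\begin{proof}
The functions $\varrho_\alpha$ satisfy \eqref{lip2} uniformly in $\alpha$, and decrease to $0$ pointwise. By \eqref{base}, Lemma \ref{apr}(ii) and the uniform continuity of $s\mapsto e^{sA}x$, both $X_s-\bar X_s$ and $\hat X_s-\bar X_s$ tend to $0$ in every $L^q$, uniformly in $s$. As all moments are bounded, it suffices for the first claim to consider $\mE[1\wedge\varrho_\alpha(\bar X_s,Y_s)]$. By \eqref{c}, applied on $[s-\eps,s]$, this is at most
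$$
\mP(|Y_{s-\eps}|>L)+\Big(C_L\,\mE\,\cN_1\big(1\wedge\varrho_\alpha(\bar X_s,\cdot)\big)\Big)^{1/2}.
$$
The first term is at most $C/L$. The second does not depend on $\eps$, is continuous in $s$, and decreases to $0$ as $\alpha\to\infty$. Dini's theorem gives the first claim.

For the second claim we apply $P_\alpha$ to \eqref{dec}. Since $t\geq t_*$, the times $s\leq\eps$ contribute $o(1)$, as $\eps\to0$, to each of the following terms, uniformly in $t$ and $j$. By \eqref{K}, the $L^q$ norm of $\eps^{-1/2}|P_\alpha\sB_t|_{1/2}$ is at most $C\vartheta(\alpha)+o(1)$. With $P=P_\alpha$, the same bound holds for the first two terms in \eqref{Q} and for each $\mathfrak e_j$. Taking the geometric mean with \eqref{ej}, we get
$$
\sum_j\|\mathfrak e_j\|_{L^q}\leq C\big(\vartheta(\alpha)+o(1)\big)^{1/2}.
$$
This controls $|P_\alpha N_t|_{1/2}$. Finally, $|P_\alpha\sR_t|_{1/2}\leq\alpha^{-1/4}|\sR_t|_{3/4}\preceq\sqrt\eps\,(\alpha t_*)^{-1/4}$.
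\end{proof}

\begin{proof}[Proof of \eqref{r2}]
Let $t>0$ and $q\geq2$. For fixed $\alpha$, the terms $|\bar J_t|_\gamma$ and $|J_t-P_\alpha J_t|_\gamma\leq\alpha^\gamma|J_t|$ are $o(\eps^{1-\gamma})$ in $L^q$. We apply \eqref{split} to $P_\alpha J_t$ and divide by $\eps^{1-\gamma}$. The first term is controlled by Lemma \ref{tail}. If $\gamma<1$, the upper limit of the $L^q$ norm of the second is at most $C\vartheta(\alpha)$. If $\gamma=1$, it is at most $C\vartheta(\alpha)^{1/2}$, by \eqref{sch} and a geometric mean with \eqref{hol}. We conclude by letting $\alpha\to\infty$.
\end{proof}

\section{Normal deviations}

In this section {\bf (A4)} holds, $x\in H^\theta$ with $0<\theta<1$, and $\gamma\in[0,1/2)$. We use \eqref{dec} with the finer mesh $\rho=\eps^2$. For a given $t\in(0,T]$ we write $\chi_s:=(t-s+\eps)^{-\gamma}$.

\subsection{Estimates for $Z^\eps_t$}

\begin{lemma}\label{rem2}
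We have $|\sR_t|_\gamma\preceq\eps(t+\eps)^{-\gamma}$ and $|\sB_t|\preceq\eps$.
\end{lemma}

\begin{proof}
The first term of $\sR_t$ is covered by \eqref{K}. Next, $X_s-\hat X_s\preceq\eps+\rho/(s+\rho)$, and this function has norm $O(\eps)$ in $L^2(0,T)$. Since $\gamma<1/2$, the two integrals in $\sR_t$ are $\preceq\eps$ in $H^\gamma$. It remains to show that
\begin{equation}\label{jumps}
\Big|\sum_{0<t_k\leq t}K_{t-t_k}j_k\Big|_\gamma\preceq(t+\eps)^{-\gamma}.
\end{equation}
By Taylor's formula and Lemma \ref{apr}(ii) and (iv),
$$
j_k=D_x\Psi(X_{t_{k-1}},Y_{t_k})\Big(\int_{t_{k-1}}^{t_k}\big(AX_s+F(X_s,Y_s)\big)\dif s+W^1_{t_k}-W^1_{t_{k-1}}\Big)+j_k',
$$
with $j_k'\preceq\rho+k^{-2}$. If $t_k\leq(t+\eps)/2$, then $\chi_{t_k}\leq C(t+\eps)^{-\gamma}$. Otherwise $k^{-2}\leq4\rho$. Hence the terms $j_k'$ satisfy \eqref{jumps}.

For the drift we write $AX_s=Ae^{sA}x+A\tilde X_s$, as in Lemma \ref{apr}. We have $|Ae^{sA}x|\leq Cs^{\theta-1}$ and $\int_0^t\chi_ss^{\theta-1}\dif s\leq C(t+\eps)^{-\gamma}$. The contribution of $A\tilde X_s+F(X_s,Y_s)$ is $\preceq1$, by the Cauchy--Schwarz inequality in $s$ and Lemma \ref{apr}(iv).

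For the noise we replace $Y_{t_k}$ by
$$
\hat Y_k:=e^{\rho B/\eps}Y_{t_{k-1}}+\eps^{-1/2}\int_{t_{k-1}}^{t_k}e^{(t_k-s)B/\eps}\dif W^2_s.
$$
Then $|Y_{t_k}-\hat Y_k|\leq c_G\rho/\eps=c_G\eps$. Since $x\mapsto\Psi(x,\cdot)$ is differentiable with values in $\cC_p$, the $k$-th error is $\preceq\chi_{t_k}\eps\sqrt\rho=\chi_{t_k}\rho$, and the sum of these errors is $\preceq1$. The increment $W^1_{t_k}-W^1_{t_{k-1}}$ is independent of $\sF_{t_{k-1}}\vee\sigma(\hat Y_k)$. Thus the variables $D_x\Psi(X_{t_{k-1}},\hat Y_k)(W^1_{t_k}-W^1_{t_{k-1}})$ are martingale differences for $(\sF_{t_k})$. By Burkholder's inequality their contribution is $\preceq(\sum_k\chi_{t_k}^2\rho)^{1/2}\leq C$. This proves \eqref{jumps}.

In $\sB_t$, the times $s>t-\eps$ contribute $\preceq\eps$. If $t>\eps$, the rest equals
$$
-\eps\int_\eps^tAe^{rA}\dif\mathsf P_r,\qquad\mathsf P_r:=\int_{t-r}^t\Psi(\hat X_s,Y_s)\dif s.
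$$
Since $\mu^x\Psi(x,\cdot)=0$, Lemma \ref{win} gives $\mathsf P_r\preceq r\big((\eps/r)^{1/2}+(r/t)^{1/4}\big)$. We integrate by parts and use $\|Ae^{rA}\|\leq C/r$ and $\|A^2e^{rA}\|\leq C/r^2$. The integral is then seen to be $\preceq1$.
\end{proof}

Let $\mathsf F_s:=D\bar F(\bar X_s)$, and let $U(t,s)$ be the evolution family of $A+\mathsf F_t$, so that
$$
U(t,s)-e^{(t-s)A}=\int_s^te^{(t-r)A}\mathsf F_rU(r,s)\dif r=\int_s^tU(t,r)\mathsf F_re^{(r-s)A}\dif r.
$$
These operators are $\sG_0$-measurable, and $\bar Z_t=\int_0^tU(t,s)\Sigma(\bar X_s)^{1/2}\dif\tilde W_s$. By Gronwall's lemma and Lemma \ref{apr}(ii), we may enlarge $\Xi\preceq1$ so that $\|\mathsf F_s\|\leq\Xi$ and $\|U(t,s)\|_\gamma\leq\Xi(t-s)^{-\gamma}$. For fixed $t$ and $s\leq t$, put
\begin{gather*}
\tilde K_s:=K_{t-s}+\int_s^tU(t,r)\mathsf F_rK_{r-s}\dif r,\\
\xi_s:=\int_0^s\tilde K_r\dif M_r+\eps^{-1/2}\int_0^sb_{t-r}(\hat X_r,Y_r)\dif r.
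\end{gather*}
Recall that $K_r=e^{rA}$ for $r\geq\eps$, and note that $\int_s^{(s+\eps)\wedge t}(t-r)^{-\gamma}\dif r\leq C\eps(t-s)^{-\gamma}$. Together with \eqref{K}, this gives
\begin{equation}\label{Kt}
\|\tilde K_s\|_\gamma\leq C\Xi^2\chi_s,\qquad\|\tilde K_s-U(t,s)\|_\gamma\leq C\Xi^2w_\gamma(t-s).
\end{equation}

\begin{lemma}\label{lin}
We have $|Z_t-\xi_t|_\gamma\preceq\sqrt\eps\,(t+\eps)^{-\gamma}$. Moreover, $|\xi_r-\xi_{r'}|_\gamma\preceq\sqrt\eps\,\chi_s$ whenever $r,r'\leq s\leq t$ and $|r-r'|\leq\eps$.
\end{lemma}

\begin{proof}
By \eqref{base} and Taylor's formula, $\bar F(X_s)-\bar F(\bar X_s)-\sqrt\eps\,\mathsf F_sZ_s\preceq\eps$. By \eqref{dec} and Lemma \ref{rem2}, it follows that
$$
Z_r=\int_0^re^{(r-s)A}\mathsf F_sZ_s\dif s+Z^0_r,\qquad Z^0_r=N_r+\eps^{-1/2}\sB_r+\mathscr E_r,
$$
where $|\mathscr E_r|\preceq\sqrt\eps$ and $|\mathscr E_r|_\gamma\preceq\sqrt\eps(r+\eps)^{-\gamma}$. Solving this linear equation gives
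$$
Z_t=Z^0_t+\int_0^tU(t,r)\mathsf F_rZ^0_r\dif r.
$$
Since $|Z^0_r-N_r|\preceq\sqrt\eps$, we may replace $Z^0_r$ by $N_r$ in the integral. The stochastic Fubini theorem, in the filtration $(\sG_s)$, yields the first claim. The second follows from \eqref{Kt} and $w_\gamma(u)\leq u^{-\gamma}$, because $\int_{t-s}^{t-s+\eps}u^{-\gamma}\dif u\leq C\eps\chi_s$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

For $\gamma>0$, the term $\eps^{-1/2}\sB_t$ in $\xi_t$ is only bounded by $\eps^{1/2-\gamma}$ in $H^\gamma$, so it cannot be discarded. Its effect on expectations is smaller, because of the following decorrelation estimate. Put
$$
\iota_s:=\sqrt\eps+\frac\eps{s+\eps}.
$$

\begin{lemma}[Weak fluctuation estimate]\label{weaf}
Let $s\in(0,T]$. For $r\in[0,s]$, let $h_r$ be a real function on $H_2$ depending measurably on a $\sG_r$-measurable parameter. Suppose that $[h_r]_{2p}\preceq c_1$, and that $[h_r-h_{r'}]_{2p}\preceq c_2$ for $|r-r'|\leq\eps$. Then
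$$
\big|\mE\big[h_s(Y_s)-\mu^{\bar X_s}h_s\big]\big|\leq C(c_2+c_1\iota_s).
$$
\end{lemma}

\begin{proof}
Let $n:=\lceil s/\eps\rceil$ and $r_j:=(s-j\eps)\vee0$. Then
$$
h_s=h_0+\sum_{0\leq j<n}(h_{r_j}-h_{r_{j+1}}).
$$
We apply \eqref{duh}, with the $\sG_0$-measurable drift $g=G(\bar X_s,\cdot)$, to $h_0$ on $[0,s]$ and to the $j$-th summand on $[r_j,s]$. At a time $u\in(r_j,r_{j-1})$, the functions appearing in the integral terms add up to $h_{r_j}$. By \eqref{mix}, the quantity to be estimated is therefore at most
$$
Cc_1e^{-\lambda s/\eps}+Cc_2\sum_{j\geq0}e^{-\lambda j}+\frac{Cc_1}\eps\int_0^s\Lambda_*\Big(\frac{s-u}\eps\Big)\|X_u-\bar X_s\|_{L^2}\dif u.
$$
By \eqref{base} and Lemma \ref{apr}(ii),
$$
X_u-\bar X_s\preceq\sqrt\eps+\sqrt{s-u}+\frac{s-u}s\leq C\Big(1+\frac{s-u}\eps\Big)\iota_s.
$$
Since $(1+r)\Lambda_*(r)$ is integrable and $e^{-\lambda s/\eps}\leq C\iota_s$, the lemma follows.
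\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) Fix $t>0$ and a test function $\varphi$ as in the definition of $d_\gamma$. Traces and adjoints below refer to $H^\gamma$. By Lemma \ref{lin} we may replace $Z_t$ by $\xi_t$. Define
$$
\Phi(s,z):=\mE\Big[\varphi\Big(z+\int_s^tU(t,r)\Sigma(\bar X_r)^{1/2}\dif\tilde W_r\Big)\Big|W^1\Big].
$$
This is the convolution of $\varphi$ with a $\sG_0$-measurable Gaussian measure. Its first three derivatives in $z$ are bounded by $1$. Moreover $\Phi(t,\cdot)=\varphi$, $\mE\Phi(0,0)=\mE\varphi(\bar Z_t)$, and
$$
\partial_s\Phi=-\tfrac12\Tr\big[D^2\Phi\,U(t,s)\Sigma(\bar X_s)U(t,s)^*\big],\qquad s<t.
$$
We apply It\^o's formula to $\Phi(s,\xi_s)$ on $[0,t_1]$, and let $t_1\uparrow t$. This gives
\begin{align}\label{lind}
\mE\varphi(\xi_t)-\mE\varphi(\bar Z_t)=\int_0^t\mE\Big[\partial_s\Phi&+\tfrac12\Tr\big[D^2\Phi\,\tilde K_sa(\hat X_s,Y_s)\tilde K_s^*\big]\nonumber\\
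&+\eps^{-1/2}D\Phi\,b_{t-s}(\hat X_s,Y_s)\Big]\dif s,
\end{align}
where the derivatives of $\Phi$ are evaluated at $(s,\xi_s)$.

For fixed $s<t$ and $r\leq s$, let
$$
h_r(y):=\tfrac12\Tr\big[D^2\Phi(s,\xi_r)U(t,s)a(\bar X_s,y)U(t,s)^*\big]+\eps^{-1/2}D\Phi(s,\xi_r)b_{t-s}(\bar X_s,y),
$$
and let $\varpi_s:=(t-s)^{-2\gamma}+\eps^{-1/2}w_\gamma(t-s)$. Since $b$ is centered, $\mu^{\bar X_s}h_s=-\partial_s\Phi(s,\xi_s)$. In \eqref{lind} we replace $\tilde K_s$ by $U(t,s)$ using \eqref{Kt}, and $\hat X_s$ by $\bar X_s$ using $\hat X_s-\bar X_s\preceq\iota_s$. The expression under the expectation becomes $h_s(Y_s)-\mu^{\bar X_s}h_s$, with an error $\preceq(t-s)^{-\gamma}w_\gamma(t-s)+\varpi_s\iota_s$.

By Lemma \ref{lin}, we may apply Lemma \ref{weaf} with $c_1=\varpi_s$ and $c_2=\sqrt\eps\,\chi_s\varpi_s$. We obtain
$$
|\mE\varphi(\xi_t)-\mE\varphi(\bar Z_t)|\leq C(\mathscr I_1+\mathscr I_2+\mathscr I_3+\mathscr I_4),
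$$
where
\begin{align*}
\mathscr I_1&:=\int_0^tr^{-\gamma}w_\gamma(r)\dif r,&\mathscr I_2&:=\sqrt\eps\int_0^tr^{-2\gamma}(r+\eps)^{-\gamma}\dif r,\\
\mathscr I_3&:=\int_0^t(t-s)^{-2\gamma}\frac{\eps}{s+\eps}\dif s,&\mathscr I_4&:=\sqrt\eps\int_0^t\frac{w_\gamma(t-s)}{s+\eps}\dif s.
\end{align*}

Let $\nu:=\min\{1/2,1-2\gamma\}$. By scaling, $\mathscr I_1\leq C\eps^{1-2\gamma}$ if $\gamma>0$, while $\mathscr I_1\leq C\eps\ell$ if $\gamma=0$. If $\gamma\leq1/4$, then $\mathscr I_2\leq C\sqrt\eps$. If $\gamma>1/4$, we use $\sqrt\eps(r+\eps)^{-\gamma}\leq\eps^{1-2\gamma}r^{\gamma-1/2}$ and get $\mathscr I_2\leq C\eps^{1-2\gamma}$. Since $\eps/(s+\eps)\leq(\eps/s)^\nu$, we have $\mathscr I_3\leq C\eps^\nu t^{1-2\gamma-\nu}$. Hence $\mathscr I_1+\mathscr I_2+\mathscr I_3\leq C\eps^\nu$. Finally, with $\tau:=t/\eps$,
$$
\mathscr I_4=\eps^{1/2-\gamma}\int_0^\tau\frac{r^{-\gamma}\dif r}{(1+r)(1+\tau-r)}\leq C\eps^{1/2-\gamma}\frac{\log(2+\tau)}{1+\tau}\leq C\sqrt\eps\,(t+\eps)^{-\gamma}.
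$$
This proves \eqref{r4}.

(ii) The indicator of an open subset of $H_1$ is an increasing limit of functions $1-\prod_{i\leq n}(1-\varphi_i)$, where the $\varphi_i$ are smooth radial bump functions. These functions have bounded derivatives. By (i) and the portmanteau theorem, $Z_t\to\bar Z_t$ in law in $H_1$. Consequently $Z_t-P_\alpha Z_t\to\bar Z_t-P_\alpha\bar Z_t$ in law in $H^{1/2}$, for each $\alpha$.

By Lemma \ref{tail} and the bound $|P_\alpha\bar J_t|_{1/2}\leq\alpha^{-1/4}|\bar J_t|_{3/4}\preceq\alpha^{-1/4}\sqrt\eps$,
$$
\lim_{\alpha\to\infty}\limsup_{\eps\to0}\mE|P_\alpha Z_t|_{1/2}=0.
$$
The function $z\mapsto|P_\alpha z|_{1/2}$ is lower semicontinuous on $H_1$, so $\mE|P_\alpha\bar Z_t|_{1/2}\to0$ as well. Hence $\bar Z_t\in H^{1/2}$, and $Z_t\to\bar Z_t$ in law in that space. The moments converge by \eqref{r1} with $\gamma=1/2$.
\end{proof}

\section{Optimality of the rates}

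\begin{proof}[Proof of Theorem \ref{main3}]
Choose $n_1<n_2<\cdots$ such that $\eps_k:=1/\alpha_{n_k}$ satisfies $\eps_k\leq3^{-k}$ and $\omega(\eps_k)\leq k^{-3}$. Put $v:=\sum_kk^{-1}e_{1,n_k}$. The process $\mathsf y_s:=\langle Y_{\eps s},e_{2,1}\rangle$ solves $\dif\mathsf y=-\mathsf y\,\dif s+\dif\mathsf w$, where $\mathsf w$ is a standard Brownian motion. Since $f$ is odd, $\bar F=0$, and
\begin{equation}\label{exd}
X_t-\bar X_t=\int_0^tf(\mathsf y_{s/\eps})\,e^{(t-s)A}v\,\dif s.
\end{equation}
The functional $\pi_k(z):=\alpha_{n_k}^\gamma\langle z,e_{1,n_k}\rangle$ has norm one on $H^\gamma$. For $\eps=\eps_k$,
\begin{equation}\label{mode}
\pi_k(X_t-\bar X_t)=k^{-1}\eps^{1-\gamma}\mathsf z_{t/\eps},\qquad\mathsf z_s:=\int_0^se^{r-s}f(\mathsf y_r)\dif r.
\end{equation}
If $p=1$, then $\Psi=F$, $\Sigma=v\otimes v$, and
$$
\mathsf z_s=se^{-s}\mathsf y_0+\int_0^s(s-r)e^{r-s}\dif\mathsf w_r.
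$$
This variable is Gaussian, and its variance tends to $1/4$ as $s\to\infty$.

(i) Theorem \ref{main2}, applied with $x=0$ and $Q_1=0$, gives $\liminf_{\eps\to0}\mE|Z_t|\geq\mE|\bar Z_t|>0$. For $\eps=\eps_k$, formula \eqref{mode} gives $\mE|X_t-\bar X_t|_\gamma\geq ck^{-1}\eps^{1-\gamma}$. The variables $\pi_k(Z_t)$ and $\pi_k(\bar Z_t)$ are centered Gaussian, with variances
$$
k^{-2}\eps^{1-2\gamma}\big(\tfrac14+o(1)\big)\qquad\text{and}\qquad k^{-2}\eps^{1-2\gamma}\big(\tfrac12+o(1)\big).
$$
For $\gamma\leq1/2$, the test function $\cos\pi_k$ therefore gives $d_\gamma(Z_t,\bar Z_t)\geq ck^{-2}\eps^{1-2\gamma}$. Since $\omega(\eps_k)\leq k^{-3}$, both lower bounds follow.

For $\gamma>1/2$ the second variance tends to infinity. As $|\bar Z_t|_\gamma\geq|\pi_k(\bar Z_t)|$ for all $k$, we get $|\bar Z_t|_\gamma=\infty$ almost surely. For fixed $\eps$, formula \eqref{exd} and the continuity of $\mathsf y$ show that, almost surely,
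$$
\lim_{k\to\infty}k\,\alpha_{n_k}\langle X_t-\bar X_t,e_{1,n_k}\rangle=\mathsf y_{t/\eps}\neq0.
$$
Since $\alpha_{n_k}\geq3^k$, it follows that $|X_t-\bar X_t|_\gamma=\infty$ for $\gamma>1$.

(ii) Now $\mathsf y_0=1$. By \eqref{exd}, $\eps^{-1/2}\mE Z_t\to e^{tA}v\neq0$. By \eqref{mode}, $\mE\pi_k(Z_\eps)=e^{-1}k^{-1}\eps^{1/2-\gamma}$ for $\eps=\eps_k$. Since $\bar Z$ is centered, linear test functions give both claims.

(iii) Let $L\geq1$. We shift the symmetric event $\{\sup_{[0,2]}|\mathsf y|\leq1\}$ by the function $(L+1)(s\wedge1)$. The Cameron--Martin formula and Jensen's inequality give
$$
\mP\Big(\min_{[1,2]}\mathsf y\geq L\Big)\geq ce^{-C_1L^2}.
$$
Given the past up to time $2j$, the process $\mathsf y_{2j+s}$ is $e^{-s}\mathsf y_{2j}$ plus an independent copy of $\mathsf y_s$. By symmetry, we may ask this copy to have the sign of $\mathsf y_{2j}$ on $[1,2]$. Thus the conditional probability that $|\mathsf y|\geq L$ throughout $[2j+1,2j+2]$ is at least $ce^{-C_1L^2}$.

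Choose $L$ such that $C_1L^2=\ell/2$. There are $\lfloor T/(2\eps)\rfloor$ trials, and each succeeds with conditional probability at least $c\sqrt\eps$. With probability tending to one, some trial $j$ succeeds. In that case
$$
|\mathsf z_{2j+2}-e^{-1}\mathsf z_{2j+1}|\geq(1-e^{-1})L^p.
$$
Hence $\mE\sup_{s\leq T/\eps}|\mathsf z_s|\geq c\ell^{p/2}$ for small $\eps$, and \eqref{mode} completes the proof.
\end{proof}

\section{Appendix}

We collect here the standard estimates used above. We write $\tilde X_t:=X_t-e^{tA}x$.

\begin{lemma}\label{apr}
Assume {\bf (A1)}--{\bf (A3)}, and let $0\leq s<t\leq T+1$.

\noindent{\rm(i)} $V_t\preceq1$ and $Y_t-Y_s\preceq\big((t-s)/(t\wedge\eps)\big)^\kappa$.

\noindent{\rm(ii)} $\tilde X_t-\tilde X_s\preceq\sqrt{t-s}$, and hence $X_t-X_s\preceq\sqrt{t-s}+(t-s)/t$. The same holds for $\bar X$. There is $\Xi\preceq1$ satisfying \eqref{Xi}, and $\exp(c\sup_{t\leq T+1}|\bar X_t|)\preceq1$ for every fixed $c$.

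\noindent{\rm(iii)} $V^*\preceq\sqrt\ell$. Let $m\geq2$ be fixed. For any $L\geq0$ and any family of at most $C/\eps$ intervals $I\subset[0,T+1]$ of length $\tau$,
$$
\max_I\int_IV_s^m\one_{\{V_s>L\}}\dif s\preceq\frac\tau{1+L}+\eps\ell^{m/2},
$$
with constants independent of $L$ and $\tau$.

\noindent{\rm(iv)} If $\Tr((-A)Q_1)<\infty$, then $\int_0^T|A\tilde X_s|^2\dif s\preceq1$.
\end{lemma}

\begin{proof}
Let $O^1_t:=\int_0^te^{(t-r)A}\dif W^1_r$ and $O_t:=\eps^{-1/2}\int_0^te^{(t-r)B/\eps}\dif W^2_r$. Computing mode by mode, we find $\mE|O^1_t-O^1_s|^2\leq(t-s)\Tr Q_1$ and
$$
\mE|O_t-O_s|^2\leq\sum_n\frac{\lambda_n}{\beta_n}\big(1-e^{-\beta_n(t-s)/\eps}\big)\leq C\Big(1\wedge\frac{t-s}\eps\Big)^{2\kappa}.
$$
These variables are Gaussian, so the same bounds hold for all moments.

(i) The first claim is \eqref{mom}. The drift term in the mild formula for $Y$ is bounded in $\cD((-B)^\kappa)$, and its increments are at most $C((t-s)/\eps)^\kappa$. The initial term is covered by \eqref{sg}.

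(ii) Gronwall's lemma gives
$$
\sup_t|X_t|\leq C\Big(1+\sup_t|O^1_t|+\int_0^{T+1}V_r^p\dif r\Big),\qquad\sup_t|\bar X_t|\leq C\big(1+\sup_t|O^1_t|\big).
$$
By Fernique's theorem, $\sup_t|O^1_t|$ has Gaussian tails. In particular $F(X_r,Y_r)\preceq1$. By \eqref{sg}, $\|e^{(t-r)A}-e^{(s-r)A}\|\leq\sqrt{(t-s)/(t-r)}$ for $r\leq s$. This gives the increment bounds. By Kolmogorov's criterion, the $1/4$-H\"older norm of $\tilde X$ is $\preceq1$, and \eqref{Xi} follows.

(iii) By \eqref{mom}, $V_s\leq c+|O_s|$ for a constant $c$. Hence the integral over $I$ is at most $(2\Phi_I)^m$, where
$$
\Phi_I:=\big\|(c+|O|-L/2)_+\big\|_{L^m(I)},\qquad\mE\Phi_I^m\leq\frac{C\tau}{1+L}.
$$
If $W^2$ is shifted by $Q_2^{1/2}\int_0^\cdot\mathsf u_r\dif r$, Young's inequality shows that $\Phi_I$ changes by at most $C\eps^{1/m}\|\mathsf u\|_{L^2}$. By Gaussian concentration \cite[Chapter 4]{Bo}, a functional that is $c_0$-Lipschitz along the Cameron--Martin space differs from its mean by at most $Cc_0\sqrt r$ in $L^r$. Taking $r=q\vee\ell$, we get
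$$
\Big\|\max_I|\Phi_I-\mE\Phi_I|\Big\|_{L^q}\leq(C/\eps)^{1/r}\,C\sqrt r\,\eps^{1/m}\leq C_q\sqrt\ell\,\eps^{1/m}.
$$
This proves the second claim. For $V^*$ we use the same argument with $m=\infty$, $L=0$ and $\tau=\eps$. In that case $\mE\Phi_I\leq C$ by Kolmogorov's criterion.

(iv) Young's inequality in each mode shows that $\phi\mapsto A\int_0^\cdot e^{(\cdot-r)A}\phi_r\dif r$ is a contraction on $L^2(0,T;H_1)$. In addition, $\mE|AO^1_s|^2\leq\Tr((-A)Q_1)/2$.
\end{proof}

\begin{lemma}\label{max}
Let $M^i$ be a family of at most $C/\eps$ continuous Hilbert space valued martingales on $[0,T]$, starting from $0$. If $\max_i\langle M^i\rangle_T\preceq c^2$, then $\max_i|M^i_T|\preceq c\sqrt\ell$.
\end{lemma}

\begin{proof}
By It\^o's formula, $\cosh(r|M^i|)\exp(-r^2\langle M^i\rangle/2)$ is a supermartingale for every $r>0$. This gives the well-known dimension-free bound (compare \cite{KS})
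$$
\mP\big(|M^i_T|\geq u,\ \langle M^i\rangle_T\leq v\big)\leq2e^{-u^2/(2v)}.
$$
For $u\geq4$ we deduce that
$$
\mP\Big(\max_i|M^i_T|\geq uc\sqrt\ell\Big)\leq\mP\Big(\max_i\langle M^i\rangle_T>uc^2\Big)+Ce^{\ell-u\ell/2}\leq C_qu^{-q}+Ce^{-u/4}
$$
for every $q$.
\end{proof}

\end{document}
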